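\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,a4}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hspace*{1em}\hfill$\square$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\parallel}
\newcommand{\ain}{a^{\rm in}}
\newcommand{\aout}{a^{\rm out}}
\newcommand{\ash}{a^{\rm sh}}

\begin{document}

\title{A power law bound on Bragg peaks\\ in 2D films of electrons and nuclei}
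\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At positive temperature the Bragg amplitudes of a 2D solid of size $L\times L$ are expected to fall short of their ideal size $L^2$ by a power of $L$. We prove an upper bound of this form for ordinary matter, that is, for quantum electrons and nuclei with the 3D Coulomb interaction in a slab of fixed thickness. At every inverse temperature $\beta$ and all chemical potentials, the largest amplitude with in-plane wave number at least $k_0$ is $O(L^{2-\eta})$ in expectation, where $\eta=c\min\{1,k_0^2/\beta\}$. At low temperature this is the dependence on $k_0$ and $\beta$ that is found in the harmonic crystal. No assumption on screening or on the structure of the film is made.
\end{abstract}

\section{Introduction}

A sheet of graphene looks like a perfect lattice over very many atomic spacings. Nevertheless, by an argument of R.~Peierls \cite{P} and L.~D.~Landau \cite{La}, thermal vibrations should destroy the positional order of every 2D solid. For the harmonic crystal the effect can be computed, see B.~Jancovici \cite{J} or the review \cite{Ha}. At inverse temperature $\beta$, the positional correlations at a reciprocal lattice vector $k$ decay like a power of the distance. Accordingly the Bragg amplitude of an $L\times L$ sample has size $L^{2-\eta}$, with $\eta$ proportional to $|k|^2/\beta$.

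Beyond the harmonic approximation, N.~D.~Mermin \cite{M} excluded crystalline order for pair potentials of Lennard-Jones type by means of Bogoliubov's inequality, and outlined a quantum version. For classical particles with sufficiently decaying interaction, translation invariance of the Gibbs measures was shown by J.~Fr\"ohlich and C.-E.~Pfister \cite{FP} and by T.~Richthammer \cite{R1}. Displacements of order $\sqrt{\log L}$ were established in \cite{R2,FR}. The Coulomb potential is not covered by these results. For the classical electron layer M.~Baus \cite{B} found Mermin's argument inconclusive, and A.~Alastuey and B.~Jancovici \cite{AJ} adapted it by using transverse modes. For the classical logarithmic gas, T.~Lebl\'e \cite{Le} proved translation invariance of the limit points.

The work closest to ours is that of J.~F.~Fern\'andez, which we know through the survey \cite{GN}. He carried out Mermin's quantum argument for neutral systems of electrons and nuclei in films and wires, and concluded that there is no maximal crystalline order. Arguments of this type give a logarithmic rate at best. To our knowledge it has remained open whether the power law of the harmonic theory holds, as an upper bound, for real matter. In this article we show that it does. The model is the following:
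\begin{itemize}
\item Electrons and finitely many kinds of nuclei are quantum point particles. The nuclei may be bosons or fermions.
\item They interact through the potential $1/|x|$, without any cutoff.
\item They move in three dimensions between two structureless parallel walls. An arbitrary bounded potential depending on the height may act on them.
\item The temperature is positive, and the chemical potentials are arbitrary.
\end{itemize}

For the proof we shift the particles by an imaginary amount that varies slowly in space. Imaginary shifts were used for spins by O.~A.~McBryan and T.~Spencer \cite{MS} and for lattice fermions by T.~Koma and H.~Tasaki \cite{KT}. Complex distortions of Coulomb Hamiltonians come from the theory of resonances \cite{Hu}. As in \cite{R2,FR}, our shift is constant on a region whose size is a power of $L$ and falls off logarithmically, and the first order terms of two opposite shifts cancel. The main new points are these:
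\begin{itemize}
\item The cost of the shift is a long-range pair potential without a sign. To control it we prove that little Coulomb energy is stored on large scales. We do so by cutting a random ball out of the system and refilling it independently.
\item A power law requires that the energy does not concentrate where the shift varies. We prove such a local bound for all states of nearly minimal free energy.
\item We use a different shift for each Taylor coefficient of a perturbed partition function. The resulting estimate allows the wave vector to depend on the configuration.
\end{itemize}
The first step builds on the averaging method of J.~G.~Conlon, E.~H.~Lieb and H.-T.~Yau and of G.~M.~Graf and D.~Schenker, see \cite{GS,HLS}. Averaging a trial state over translations to make its density uniform is a device from \cite{LLS}.

Section~\ref{Sec:2} describes the model and contains the result. Section~\ref{Sec:3} derives the result from a sequence of lemmas, and these are proved in Section~\ref{Sec:4}.

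\section{Setting and result}\label{Sec:2}

\subsection{Interactions}

We write $x=(x^\pa,x^\perp)\in\R^2\times\R$, fix a thickness $w>0$, and set
$$
\Sl:=\R^2\times(0,w),\qquad \Lambda:=(0,L)^2\times(0,w)\qquad(L\ge1).
$$
There are species $\alpha\in\{0,\dots,n\}$, where $n\ge1$. Each has a mass, a charge, a finite number of spin states and a bounded measurable potential $U_\alpha:(0,w)\to\R$, into which we absorb the chemical potential. Species $0$ consists of fermions of charge $-1$, the electrons. The other species, the nuclei, have positive charges and are bosons or fermions.

We fix $\beta_0>0$ and always assume $\beta\ge\beta_0$. The letters $c,C$ denote positive constants that depend only on $\beta_0$, $w$ and the data of the species. They may change from line to line.

Consider $N$ particles at distinct positions $x_i$, with charges $q_i$, masses $m_i$ and species $\alpha_i$. For a kernel $K$ let
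$$
V[K]:=\frac12\sum_{i\ne j}q_iq_jK(x_i,x_j),\qquad V:=V\big[|x-y|^{-1}\big].
$$
We split $V$ into length scales in the manner of \cite{FL}. The function $G(x):=3(1-|x|)_+^2$ on $\R^3$ satisfies
\begin{equation}\label{equ:G}
\int_0^\infty G(x/s)\frac{ds}{s^2}=\frac1{|x|},\qquad
\hat G(p)=24\pi\,\frac{2|p|+|p|\cos|p|-3\sin|p|}{|p|^5}.
\end{equation}
The numerator is positive for $p\neq0$, because $t-3\sin t/(2+\cos t)$ has derivative $(1-\cos t)^2/(2+\cos t)^2$. Also $\hat G(0)>0$. So $\hat G(p)$ is bounded above and below by positive multiples of $(1+|p|)^{-4}$.

\begin{Def}
Let $d_i:=\min\{1,\min_{j\ne i}|x_i-x_j|\}$ and $I_s:=\{i:d_i\le s\}$. The energy on scale $s$ and the energy above scale $\lambda$ are
$$
P_s:=\frac1s\sum_{i,j\in I_s}q_iq_jG\Big(\frac{x_i-x_j}s\Big)\ge0,\qquad
P(\lambda):=\int_\lambda^\infty P_s\frac{ds}s .
$$
We write $P:=P(0)$.
\end{Def}
Two different particles at distance at most $s$ both belong to $I_s$. Thus \eqref{equ:G} gives
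\begin{equation}\label{equ:VP}
2V=P-3\sum_iq_i^2/d_i .
\end{equation}
The next lemma is a simple relative of the commutator estimates in \cite{RS}. For a kernel $K$ on $\R^3\times\R^3$ that is $C^4$ off the diagonal let
$$
[K]_s:=\max_{|\nu|\le4}\;\sup_{s/4\le|x-y|\le s}s^{1+|\nu|}|\partial^\nu K(x,y)| .
$$

\begin{Lem}\label{Lem:kernel}
For every configuration in $\Lambda$ and every $\lambda>0$,
$$
|V[K]|\le C\Big(\sup_{s\le\lambda}[K]_s\Big)P+C\Big(\sup_{\lambda\le s\le CL}[K]_s\Big)P(\lambda).
$$
Moreover $(\sum_iq_i)^2\le CLP$.
\end{Lem}

For $A\subset\R^3$ let $N(A)$ be the number of particles in $A$, and let $A^+$ be the $1$-neighbourhood of $A$. The balls of radius $d_i/2$ around the $x_i$ are disjoint, so H\"older's inequality gives
\begin{equation}\label{equ:packing}
N(A)\le C\Big(\sum_i1/d_i\Big)^{3/4}|A^+|^{1/4}.
\end{equation}

\subsection{Gibbs states}

Let $\Omega\subset\Sl$ be bounded and open. On the tensor product of the Fock spaces of all species over $\Omega$ we consider
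$$
H:=T+\sum_iU_{\alpha_i}(x_i^\perp)+V,\qquad T:=-\sum_i\frac{\Delta_i}{2m_i},\qquad
\cE:=T+P+\sum_i\frac1{d_i},
$$
with Dirichlet boundary conditions. A sector is a subspace in which the particle numbers of all species are fixed. In each sector these operators are defined by their quadratic forms on $H^1_0$. We note that $N\le\cE$.

\begin{Def}
A state in $\Omega$ is a density matrix $\om$ that commutes with the particle number of each species and satisfies $\om(N(T+N))<\infty$. Here $\om(X):=\Tr(\om X)$. Its entropy and free energy are
$$
S(\om):=-\Tr\om\log\om,\qquad F(\om):=\om(H)-S(\om)/\beta .
$$
\end{Def}
By Hardy's inequality $\sum_{i\ne j}|x_i-x_j|^{-1}$ and $\cE$ have finite expectation in every state. The functional $F$ is convex and invariant under horizontal translations. We need stability of matter in the following form.

\begin{Lem}\label{Lem:stability}
For every state $\om$ in $\Omega$ we have
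$$
H\ge T/4+N+c\,\cE-C|\Omega^+|,\qquad S(\om)/\beta\le\om(T/4+N)+C|\Omega| .
$$
In particular
\begin{equation}\label{equ:coercive}
F(\om)\ge c\,\om(\cE)-C|\Omega^+|,\qquad F(\om)-\om(V)\ge-C\om(N)-C|\Omega| .
\end{equation}
\end{Lem}
By the first inequality and the min-max principle, $Z:=\Tr e^{-\beta H}$ is finite for $\Omega=\Lambda$, and the Gibbs state $\om_L:=e^{-\beta H}/Z$ is a state in the above sense. It minimizes $F$ among the states in $\Lambda$, with minimum $F_L:=-\beta^{-1}\log Z\le0$. We call
$$
\Delta(\om):=F(\om)-F_L\ge0
$$
the excess of a state in $\Lambda$. If $\Delta(\om)\le L$, then \eqref{equ:coercive} and \eqref{equ:packing} give
\begin{equation}\label{equ:apriori}
\om(\cE)\le CL^2,\qquad \om(N(\partial_s\Lambda))\le CL^2(s/L)^{1/4}\quad(s\ge1).
\end{equation}
Here $\partial_s\Lambda$ is the part of $\Lambda$ within distance $s$ of the four side walls.

\subsection{Localization}

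We use localization in Fock space, see the appendix of \cite{HLS}. Let $\om$ be a state and $a:\R^3\to[0,1]$ a function such that $\sqrt a$ is Lipschitz. The isometry $\psi\mapsto(\sqrt a\psi,\sqrt{1-a}\,\psi)$ lifts to Fock space, and tracing out the second component produces a state $\om_a$. It is a state in the part of the original domain where $a>0$. We need the following standard facts.
\begin{itemize}
\item[(L1)] The reduced density matrices of $\om_a$ are those of $\om$, multiplied by $\sqrt a$ in every variable.
\item[(L2)] If finitely many such functions satisfy $\sum_ja_j=1$, then $S(\om)\le\sum_jS(\om_{a_j})$, and by the IMS formula
$$
\sum_j\om_{a_j}(T)\le\om(T)+C\,\om\Big(\sum_i\sum_j|\nabla\sqrt{a_j}(x_i)|^2\Big).
$$
\item[(L3)] Let $\om_1,\om_2$ be states in disjoint open sets, with mean charge densities $\sigma_1,\sigma_2$. Their product is a state in the union, with free energy
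$$
F(\om_1)+F(\om_2)+\iint\frac{\sigma_1(x)\sigma_2(y)}{|x-y|}\,dx\,dy .
$$
\end{itemize}

\subsection{Result}

The Bragg amplitude of species $\alpha$ at $k\in\R^3$ is the multiplication operator
$$
A_\alpha(k):=\sum_{i:\,\alpha_i=\alpha}e^{\ii k\cdot x_i}.
$$
For a crystal that fills a positive fraction of the film, $|A_\alpha(k)|$ is of order $L^2$ at suitable reciprocal lattice vectors. For $k_0>0$ let
$$
\cK:=\{k\in\R^3:|k^\pa|\ge k_0,\ |k|\le\sqrt L\}.
$$

\begin{Thm}\label{Thm:1}
There are $c,C>0$ such that the following holds for all $\beta\ge\beta_0$, $L\ge1$, $k_0>0$ and all species $\alpha$. Every state $\om$ in $\Lambda$ with $\Delta(\om)\le L^{1/400}$, and in particular the Gibbs state, satisfies
$$
\om\Big(\sup_{k\in\cK}|A_\alpha(k)|\Big)\le C(1+\beta)L^{2-\eta},\qquad
\eta:=c\min\Big\{1,\frac{k_0^2}\beta\Big\}.
$$
\end{Thm}

The supremum is inside the expectation. This matters, because a bound for each fixed $k$ would not exclude a crystal whose orientation is random. The theorem says that a typical configuration has no Bragg peak anywhere in $\cK$.

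The constant $c$ does not depend on $\beta$, so at low temperature $\eta$ is proportional to $k_0^2/\beta$, as in the harmonic crystal. We do not identify the best $c$, which should be given by elastic constants. Neither do we prove a lower bound, which would require showing that a solid forms.

Scattering experiments measure the intensity $|A_\alpha(k)|^2$. For a vector $\mathbf N$ of particle numbers, let $p(\mathbf N)$ be its probability in $\om_L$, and let $\om_{L,\mathbf N}$ be the canonical Gibbs state. We call $\mathbf N$ typical if $p(\mathbf N)\ge\exp(-\beta L^{1/400})$.

\begin{Cor}\label{Cor:1}
Let $\om=\om_L$, or let $\om=\om_{L,\mathbf N}$ with $\mathbf N$ typical. Then
$$
\om\Big(\sup_{k\in\cK}|A_\alpha(k)|^2\Big)\le C(1+\beta)L^{4-\eta}.
$$
The vectors that are not typical have total probability at most $C\exp(-\frac\beta2L^{1/400})$.
\end{Cor}

\section{Proof of the result}\label{Sec:3}

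\subsection{Proof of Theorem \ref{Thm:1}}

For bounded $L$ the theorem follows from \eqref{equ:apriori}. So we assume from now on that $L$ exceeds a suitable constant. We use the scales
$$
\ell:=L^{1/8},\qquad r:=L^{1-\delta},\qquad R:=L^{1-\delta/2},\qquad\text{where }\delta:=\tfrac1{200},
$$
and the vertical cylinders $D(z,\rho):=\{x\in\R^3:|x^\pa-z|<\rho\}$ for $z\in\R^2$.

We begin with two properties of states with small excess. Their charge is screened on large scales, and their energy is evenly spread on the scale $r$.

\begin{Lem}\label{Lem:screening}
If $\Delta(\om)\le\ell$, then $\om(P(L^{1/4}))\le CL^{2-1/9}$.
\end{Lem}

\begin{Lem}\label{Lem:local}
If $\Delta(\om)\le\ell$ and $z\in\R^2$, then there is a localization function $a$ with $a=1$ on $D(z,4r)$ and $\om_a(\cE)\le Cr^2$.
\end{Lem}

Next we fix $\alpha$ and $k\in\cK$ and split the amplitude into local pieces. For $z\in\R^2$ let
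$$
f_z(x):=\frac{e^{-(x^\pa-z)^2/r^2}}{\pi r^2},\qquad
g_z(x):=\frac{e^{-(x^\pa-z)^2/(2r^2)}}{r^2},\qquad
X_z:=\sum_{i:\,\alpha_i=\alpha}e^{\ii k\cdot x_i}f_z(x_i).
$$
Squares of vectors are understood bilinearly, so that $f_z$ is an entire function. We have $A_\alpha(k)=\int_{\R^2}X_z\,dz$. The bulk part $\tilde A(k):=\int_{[R,L-R]^2}X_z\,dz$ satisfies
\begin{equation}\label{equ:bulk}
|A_\alpha(k)-\tilde A(k)|\le N(\partial_{2R}\Lambda)+e^{-R^2/r^2}N .
\end{equation}
For $z_0\in[0,4R)^2$ consider the grid $\cG:=(z_0+4R\Z^2)\cap[R,L-R]^2$, which has at most $L^\delta$ points. In each sector we consider the entire function
$$
\cZ(h):=\Tr\exp\Big(-\beta H+\sum_{z\in\cG}(h_z^+X_z+h_z^-X_z^*)\Big)
$$
of the variables $h_z^\pm\in\mathbb C$. For a multi-index $\nu=(\nu_z^+,\nu_z^-)_{z\in\cG}$ let $c_\nu$ be the sum, over all sectors, of the absolute values of the coefficients of $h^\nu$.

To estimate $c_\nu$ we choose a shift adapted to $\nu$. Let $J$ be the set of $z$ with $(\nu_z^+,\nu_z^-)\ne(0,0)$. Set $\ep_z:=1$ if $(\nu_z^+,\nu_z^-)=(1,0)$, $\ep_z:=-1$ if $(\nu_z^+,\nu_z^-)=(0,1)$, and $\ep_z:=0$ otherwise. Let $|\ep|:=\sum_z|\ep_z|$. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ with $\varphi=1$ on $[0,\frac14]$ and $\varphi=0$ on $[\frac12,\infty)$. For a parameter $\kappa\in[0,1]$ let
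$$
u(z):=\int_r^R\varphi(|z|/s)\frac{ds}s,\qquad
v(x):=\kappa\sum_{z\in\cG}\ep_z\,u(x^\pa-z)\,\frac{(k^\pa,0)}{|k^\pa|}.
$$
The summands of $v$ have disjoint supports, which stay away from the side walls. Moreover
\begin{equation}\label{equ:u}
u(0)=\log\frac Rr,\qquad u(z)=0\text{ for }|z|\ge\frac R2,\qquad
|\nabla^ju(z)|\le\frac C{(r+|z|)^j}\quad(1\le j\le4).
\end{equation}

For $t\in(-2,2)$ the map $\Phi_t(x):=x+tv(x)$ is a diffeomorphism of $\Lambda$ that preserves $x^\perp$. Applied to all particles it induces a unitary operator. This operator transforms $H$ into the form $H(t)$ in which $V$ is replaced by $V[K_t]$, and $|\nabla_i\psi|^2$ is replaced by
$$
(\nabla_i\bar\psi-\mathbf b_t(x_i)\bar\psi)\cdot M_t(x_i)(\nabla_i\psi-\mathbf b_t(x_i)\psi).
$$
Here
$$
K_t(x,y):=\big((\Phi_t(x)-\Phi_t(y))^2\big)^{-1/2},\quad
M_t:=(D\Phi_t^{\mathsf T}D\Phi_t)^{-1},\quad
\mathbf b_t:=\tfrac12\nabla\log\det D\Phi_t .
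$$
As $|\nabla v|\le C/r$, these expressions are holomorphic in the complex disk $|t|<2$. We define
$$
H':=\re H(\ii)-\frac1\beta\sum_{z\in J}\sum_ig_z(x_i),\qquad\text{where }\re H(\ii)=\tfrac12\big(H(\ii)+H(-\ii)\big).
$$
The next two lemmas give the gain and the cost of the imaginary shift.

\begin{Lem}\label{Lem:shift}
If $\gamma:=\kappa|k^\pa|\le1$, then $c_\nu\le C^{|\nu|}(r/R)^{\gamma|\ep|}\Tr e^{-\beta H'}$.
\end{Lem}

\begin{Lem}\label{Lem:cost}
There is a constant $C_1\ge1/\beta_0$ such that for all $\kappa\in[0,1]$
$$
\Tr e^{-\beta H'}\le Z\,C^{|J|}(R/r)^{C_1\beta\kappa^2|\ep|}.
$$
\end{Lem}

We choose
$$
\gamma:=\min\Big\{1,\frac{|k^\pa|^2}{2C_1\beta}\Big\},\qquad\kappa:=\frac\gamma{|k^\pa|},\qquad
\theta:=(r/R)^{\gamma/2}=L^{-\delta\gamma/4}.
$$
Then $C_1\beta\kappa^2\le\gamma/2$, which also shows $\kappa\le1$. The two lemmas give $c_\nu\le ZC^{|\nu|}\theta^{|\ep|}$. This bound factorizes over the points of $\cG$. For $h:=c\theta$ with $c$ small we obtain
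$$
\sum_\nu c_\nu h^{|\nu|}\le Z(1+Ch\theta+Ch^2)^{|\cG|}\le Z\exp(CL^\delta\theta^2).
$$
The left hand side bounds $\Tr\exp(-\beta H+2h\re(e^{\ii\phi}\sum_zX_z))$ for every phase $\phi$. By the Gibbs variational principle, every state $\tau$ in $\Lambda$ therefore satisfies
$$
2h\Big|\tau\Big(\sum_{z\in\cG}X_z\Big)\Big|\le CL^\delta\theta^2+\beta\Delta(\tau).
$$
We integrate over $z_0$ and use $R^2L^\delta=L^2$ and $\theta^2\ge L^{-\delta/2}$. With $\gamma_0:=\min\{1,k_0^2/(2C_1\beta)\}$ we get
\begin{equation}\label{equ:fixedk}
|\tau(\tilde A(k))|\le CL^{2-\delta\gamma_0/4}\big(1+\beta L^{-\delta/2}\Delta(\tau)\big)
\quad\text{for all $k\in\cK$ and all states $\tau$.}
\end{equation}

It remains to move the supremum inside the expectation. We do this by a gentle measurement of the position of the highest peak. Choose an $L^{-2}$-dense subset of $\cK$ with at most $CL^8$ points. Let $Y_1,\dots,Y_m$ be the functions $\pm\re\tilde A(k)$ and $\pm\im\tilde A(k)$, for $k$ in this subset. Since $|\nabla_k\tilde A|\le CLN$,
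\begin{equation}\label{equ:net}
\sup_{k\in\cK}|\tilde A(k)|\le2\max_jY_j+CN/L .
\end{equation}
Let $\lambda:=L^{-3/2}$ and $\chi_j:=(e^{\lambda Y_j}/\sum_le^{\lambda Y_l})^{1/2}$. Then $\sum_j\chi_j^2=1$, and
$$
\max_jY_j\le\sum_j\chi_j^2Y_j+\frac{\log m}\lambda,\qquad
\sum_j|\nabla_i\chi_j|^2\le\lambda^2\max_j|\nabla_iY_j|^2\le\frac C{L^2}.
$$
Given $\om$ as in the theorem, let $p_j:=\om(\chi_j^2)$ and $\tau_j:=\chi_j\om\chi_j/p_j$. The IMS formula and \eqref{equ:apriori} give $\sum_jp_j\tau_j(H)\le\om(H)+C$. The isometry $\psi\mapsto(\chi_j\psi)_j$ preserves the entropy, and deleting the off-diagonal blocks does not decrease it. So $S(\om)\le\sum_jp_jS(\tau_j)+\log m$. Together,
$$
\sum_jp_j\Delta(\tau_j)\le L^{\delta/2}+C+\beta^{-1}\log m\le CL^{\delta/2}.
$$
Applying \eqref{equ:fixedk} to each $\tau_j$ we find
$$
\om(\max_jY_j)\le\sum_jp_j\tau_j(Y_j)+CL^{3/2}\log L\le C(1+\beta)L^{2-\delta\gamma_0/4}.
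$$
By \eqref{equ:apriori}, the right hand side of \eqref{equ:bulk} has expectation at most $CL^{2-\delta/8}$. With \eqref{equ:net} this proves the bound with exponent $\delta\gamma_0/8\ge c\min\{1,k_0^2/\beta\}$. \qed

\subsection{Proof of Corollary \ref{Cor:1}}

Conditioning $\om_L$ on a set of sectors of probability $p$ gives a state with excess $-\beta^{-1}\log p$. So Theorem~\ref{Thm:1} applies to $\om_{L,\mathbf N}$ for typical $\mathbf N$. In this state $|A_\alpha(k)|\le N\le CL^2$ by \eqref{equ:apriori}, and the intensity bound follows.

Conditioning on $N=m$ and using \eqref{equ:coercive} shows that $\om_L(N=m)\le e^{-\beta(cm-CL^2)}$. Hence for a suitable constant $C_2$
$$
\om_L\big(N^21_{\{N>C_2L^2\}}\big)\le Ce^{-\beta L^2}.
$$
Since $|A_\alpha(k)|^2\le C_2L^2|A_\alpha(k)|+N^21_{\{N>C_2L^2\}}$, the intensity bound for $\om_L$ follows too. Finally, there are at most $CL^{2n+2}$ vectors $\mathbf N$ with $N\le C_2L^2$, which gives the last assertion. \qed

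\section{Proof of the lemmas}\label{Sec:4}

\subsection{Comparison of kernels: Lemma \ref{Lem:kernel}}

Choose a smooth $\psi$ supported in $(\frac14,1)$ with $\int\psi(t)\,dt/t=1$. Let
$$
\tilde K_s(x,y):=sK(sx,sy)\psi(|x-y|),\qquad\mu_s:=\sum_{i\in I_s}q_i\delta_{x_i/s}.
$$
Inserting $1=\int\psi(|x_i-x_j|/s)\,ds/s$ into $V[K]$ gives
$$
2V[K]=\int_0^{4\operatorname{diam}\Lambda}\frac1s\iint\tilde K_s\,d\mu_s\,d\mu_s\;\frac{ds}s .
$$
Let $f:=(1-\nabla^2)^{-1}\mu_s$. By the lower bound on $\hat G$ we have $\|f\|_2^2\le CsP_s$. The kernel $(1-\nabla_x^2)(1-\nabla_y^2)\tilde K_s$ is bounded by $C[K]_s$ and vanishes for $|x-y|>1$. Integration by parts and Schur's test thus give
$$
\Big|\iint\tilde K_s\,d\mu_s\,d\mu_s\Big|\le C[K]_s\|f\|_2^2\le C[K]_s\,sP_s .
$$
This proves the first assertion.

For $s\in[L,2L]$ all particles belong to $I_s$. Testing $\mu_s$ with a fixed smooth compactly supported function that equals $1$ on $\Lambda/s$ gives $(\sum_iq_i)^2\le C\|f\|_2^2\le CLP_s$. We integrate this with respect to $ds/s$. \qed

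\subsection{Stability: Lemma \ref{Lem:stability}}

For particle $i$ let $e_i$ be the distance to the nearest other particle of the same sign, and $e_i'$ the distance to the nearest particle of opposite sign. Let $\Sigma_\pm$ and $\Sigma_\pm'$ be the sums of $1/e_i$ and of $1/e_i'$ over the particles of sign $\pm$. The Lieb--Yau inequality (\cite{LY}, see \cite[Theorem 1]{HLS}) states that
$$
V\ge\tfrac14\bar q^{\,2}\,\Sigma_+-(2\bar q+1)\Sigma_-'
$$
if all nuclei have the same charge $\bar q>0$. After rescaling the charges, it also holds with the roles of the two signs exchanged.

In general let $\bar q$ be the largest nuclear charge. Independently keep nucleus $j$ with probability $q_j/\bar q$, and give it the charge $\bar q$ if it is kept. This preserves $V$ in the mean, does not change $\Sigma_-$, and does not increase $\Sigma_\pm'$. It preserves a fixed fraction of $\Sigma_+$ in the mean, because a nucleus and its nearest neighbour are both kept with probability at least $c$. Thus
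$$
V\ge c\Sigma_+-C\Sigma_-',\qquad V\ge c\Sigma_--C\Sigma_+' .
$$
If a nucleus $j$ has $e_j'<e_j/2$, then it is the unique nearest nucleus of its nearest electron. Hence $\Sigma_+'\le2\Sigma_++\Sigma_-'$. A convex combination of the two inequalities now gives $V\ge c(\Sigma_++\Sigma_-)-C\Sigma_-'$. We also have $\sum_i1/d_i\le N+\Sigma_++\Sigma_-+\Sigma_+'+\Sigma_-'$. With \eqref{equ:VP} we obtain
$$
V\ge c\Big(P+\sum_i1/d_i\Big)-C\Sigma_-'-CN .
$$

By the Lieb--Thirring inequality \cite{LT}, the negative eigenvalues of $-\nabla^2-Y$ on $\R^3$ have sum at least $-C\int Y_+^{5/2}$. For fixed positions of the nuclei we apply it to multiples of $Y=(1/\operatorname{dist}(\cdot,\text{nuclei})-1)_+$, for which $\int Y^{5/2}\le CN$. As the electrons are fermions, this gives $\Sigma_-'\le\epsilon T+C_\epsilon N$ for every $\epsilon>0$. By \eqref{equ:packing} we have $N\le\epsilon\sum_i1/d_i+C_\epsilon|\Omega^+|$. These estimates give the lower bound on $H$.

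The Dirichlet heat kernel is dominated by the free one, so the ideal gas satisfies $\log\Tr e^{-\beta_0(T/4+N)}\le C|\Omega|$. The variational principle gives $S(\om)\le\beta_0\,\om(T/4+N)+C|\Omega|$, and $\beta\ge\beta_0$ gives the entropy bound. \qed

\subsection{Screening: Lemma \ref{Lem:screening}}

We remove the contents of a random ball and replace them by an independent state that is neutral in the mean. On average this lowers the free energy by the Coulomb energy on scales above $\ell$, up to small errors. Throughout we use \eqref{equ:apriori}.

\medskip\noindent{\bf The random ball.}
Let $\zeta$ be a smooth, radial, nonincreasing probability density on $\R^3$ supported in the ball $B_{1/2}$. Then $\zeta_2:=\zeta*\zeta$ is radial and nonincreasing too, and we also regard it as a function of the radius. Let
$$
W:=\ell^{-3}\zeta_2(\cdot/\ell)*|\cdot|^{-1},\qquad\cW:=\sum_{i,j}q_iq_jW(x_i-x_j),\qquad
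\varpi(\rho):=-16\ell^{-4}\zeta_2'(2\rho/\ell).
$$
Then $\hat W(p)=4\pi\hat\zeta(\ell p)^2/|p|^2\ge0$ and $W(0)\le C/\ell$. The weight satisfies $0\le\varpi\le C\ell^{-4}$ and vanishes for $\rho\ge\ell/2$. The explicit formulas for the overlap of two balls and for the potential of a ball show that
$$
\frac{|B_\rho\setminus(B_\rho+x)|}{|x|}=\frac18\int_{B_{2\rho}}\frac{dy}{|x-y|}.
$$
Since $\frac18\int_{|y|/2}^\infty\varpi=\ell^{-3}\zeta_2(y/\ell)$, we get
\begin{equation}\label{equ:overlap}
\int\varpi(\rho)\,|B_\rho\setminus(B_\rho+x)|\,d\rho=|x|W(x),\qquad\int\varpi(\rho)|B_\rho|\,d\rho=1 .
\end{equation}

We label balls by $\xi=(\rho,z)\in(0,\ell/2)\times\R^3$ and write $d\xi:=\varpi(\rho)\,d\rho\,dz$. Choose a partition of unity $\ain_\xi+\ash_\xi+\aout_\xi=1$, given by three functions of $t=|x-z|/\rho$ that do not depend on $\xi$, such that
\begin{itemize}
\item $\ain=1$ for $t\le1-1/\ell$ and $\ain=0$ for $t\ge1$,
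\item $\aout=0$ for $t\le1$ and $\aout=1$ for $t\ge1+1/\ell$,
\item the three square roots are $C\ell$-Lipschitz in $t$.
\end{itemize}
The shell $|t-1|<1/\ell$ has volume at most $C\rho^3/\ell$. So for every $x$, and with $a_\xi$ any of the three functions,
\begin{equation}\label{equ:shell}
\int\big(1_{\{x\in\text{shell of }\xi\}}+|\nabla a_\xi(x)|+|\nabla\sqrt{a_\xi}(x)|^2\big)\,d\xi\le\frac C\ell,\qquad
\int\ain_\xi(x)\,d\xi\le1 .
\end{equation}
Let $\Xi$ be the set of $\xi$ with $z\in(-\ell,L+\ell)^2\times(-\ell,w+\ell)$. For all other $\xi$ we have $\aout_\xi=1$ on $\Lambda$. Let $\Xi'\subset\Xi$ be the subset where $z^\pa\in[\ell,L-\ell]^2$. With respect to $d\xi$,
\begin{equation}\label{equ:Xi}
|\Xi|\le CL^2/\ell^2,\qquad|\Xi\setminus\Xi'|\le CL/\ell .
\end{equation}

\medskip\noindent{\bf Cutting.}
Let $\om^{\rm in}_\xi,\om^{\rm sh}_\xi,\om^{\rm out}_\xi$ be the three localizations of $\om$. We apply (L1) and (L2), and we bound $F(\om_\xi^{\rm sh})-\om_\xi^{\rm sh}(V)$ by the second inequality in \eqref{equ:coercive}. By \eqref{equ:shell} this gives
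$$
\int_\Xi\big(F(\om)-F(\om^{\rm in}_\xi)-F(\om^{\rm out}_\xi)\big)d\xi\ge\om(V[K])-CL^2/\ell,
$$
where
$$
K(x,y):=\frac1{|x-y|}\int\big(1-\ain_\xi(x)\ain_\xi(y)-\aout_\xi(x)\aout_\xi(y)\big)d\xi .
$$
For $\rho=1$ the integral of the bracket over $z$ equals $2|B_1\setminus(B_1+x-y)|+\Gamma(|x-y|)$, with $|\Gamma|\le C/\ell$. By scaling and \eqref{equ:overlap},
$$
K(x,y)=2W(x-y)+\frac{E(|x-y|)}{|x-y|},\qquad
E(s):=\int_0^\infty\tilde\varpi(s/t)\,\Gamma(t)\frac{dt}t,
$$
where $\tilde\varpi(\rho):=\rho^4\varpi(\rho)$. This is a fixed smooth function of $\rho/\ell$ with bounded support that vanishes at $0$. Differentiating under the integral gives $|(s\frac d{ds})^jE(s)|\le C/\ell$ for $j\le4$. By Lemma~\ref{Lem:kernel}, the term with $E$ contributes at most $CP/\ell$. Since $V[2W]=\cW-W(0)\sum_iq_i^2$, we arrive at
\begin{equation}\label{equ:cut}
\om(\cW)\le\int_\Xi\big(F(\om)-F(\om^{\rm in}_\xi)-F(\om^{\rm out}_\xi)\big)d\xi+CL^2/\ell .
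\end{equation}

\medskip\noindent{\bf Refilling.}
Let $\sigma$ be the mean charge density of $\om$. For $\xi=(\rho,z)\in\Xi$ and $y\in(-\ell,L+\ell)^2$, translate the state $\om^{\rm in}_{(\rho,(y,z^\perp))}$ horizontally by $z^\pa-y$. Let $\tau^0_\xi$ be the average of these states over $y$. It is a state in $\Sl\cap(z+B_\rho)$, and its mean charge density is
$$
\ain_\xi(x)\,\bar\sigma(x^\perp),\qquad\text{where }\bar\sigma(t):=(L+2\ell)^{-2}\int\sigma(y,t)\,dy .
$$
By convexity and translation invariance, $\int_\Xi F(\tau_\xi^0)\,d\xi\le\int_\Xi F(\om_\xi^{\rm in})\,d\xi$.

By the last part of Lemma~\ref{Lem:kernel}, $\bar Q:=\int\bar\sigma$ satisfies $|\bar Q|\le CL^{-1/2}$. We compensate this charge. Choose a species whose charge $q$ has $q\bar Q\le0$, and let
$$
\psi_0(t):=\sqrt{2/w}\,\sin(\pi t/w),\qquad\lambda^2:=(\ell-1)|\bar Q/q|,\qquad
\psi_\xi(x):=\lambda\sqrt{\ain_\xi(x)}\,\psi_0(x^\perp).
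$$
Then $\|\psi_\xi\|^2\le C\ell^3L^{-1/2}<1$. Let $\tau^1_\xi$ be the state with one particle of this species in the orbital $\psi_\xi/\|\psi_\xi\|$ with probability $\|\psi_\xi\|^2$, and the vacuum otherwise. The state
$$
\tau_\xi:=(1-1/\ell)\,\tau_\xi^0+\tau_\xi^1/\ell
$$
has mean charge density $\ain_\xi(x)\tilde\sigma(x^\perp)$. Here $\tilde\sigma$ does not depend on $\xi$, and
$$
\int\tilde\sigma=0,\qquad\int|\tilde\sigma|\le C .
$$
By \eqref{equ:coercive}, $F(\tau_\xi^0)$ and $F(\tau_\xi)$ are at least $-C\ell^2$. By \eqref{equ:shell}, $\int_\Xi F(\tau^1_\xi)\,d\xi\le C\lambda^2L^2\le C\ell L^{3/2}$. Convexity and \eqref{equ:Xi} now give
\begin{equation}\label{equ:tau}
\int_{\Xi'}F(\tau_\xi)\,d\xi\le\int_\Xi F(\om_\xi^{\rm in})\,d\xi+C\big(L^2/\ell+L^{3/2}+\ell L\big).
\end{equation}

For $\xi\in\Xi'$, the product of $\om_\xi^{\rm out}$ and $\tau_\xi$ is a state in $\Lambda$. Thus $F_L\le F(\om_\xi^{\rm out})+F(\tau_\xi)+I_\xi$, where $I_\xi$ is the interaction term in (L3). For $\xi\in\Xi\setminus\Xi'$ we use $F_L\le F(\om_\xi^{\rm out})$. We insert these bounds and $F(\om)\le F_L+\ell$ into \eqref{equ:cut}. With \eqref{equ:Xi} and \eqref{equ:tau} we obtain
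\begin{equation}\label{equ:WI}
\om(\cW)\le CL^2/\ell+\int_{\Xi'}I_\xi\,d\xi .
\end{equation}

\medskip\noindent{\bf The remaining interaction.}
The last integral equals $\int_\Lambda\sigma(x)\Psi(x)\,dx$, where
$$
\Psi(x):=\int_\Sl\tilde\sigma(y^\perp)\frac{\Theta(x,y)}{|x-y|}\,dy,\qquad
\Theta(x,y):=\int_{\Xi'}\aout_\xi(x)\ain_\xi(y)\,d\xi .
$$
Since $\int\tilde\sigma=0$, we have
$$
|\Psi(x)|\le C\int_\Sl\Big|\frac\partial{\partial y^\perp}\frac{\Theta(x,y)}{|x-y|}\Big|\,dy .
$$
By \eqref{equ:shell} we have $0\le\Theta\le1$ and $|\nabla_y\Theta|\le C/\ell$. As $\Theta(x,x)=0$, also $\Theta\le C|x-y|/\ell$. We distinguish three cases.
\begin{itemize}
\item Let $|x-y|>2\ell$. Then $\Theta=\int_{\Xi'}\ain_\xi(y)\,d\xi$ does not depend on $y^\perp$, and the integrand is at most $w/|x-y|^3$.
\item Let $|x-y|<2\ell$ and $x\notin\partial_{4\ell}\Lambda$. Then the restriction to $\Xi'$ has no effect, so $\Theta$ is a function of $|x-y|$. Hence $|\partial\Theta/\partial y^\perp|\le Cw/(\ell|x-y|)$, and the integrand is at most $C/(\ell|x-y|^2)$.
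\item Let $|x-y|<2\ell$ and $x\in\partial_{4\ell}\Lambda$. Then the integrand is at most $C/(\ell|x-y|)$.
\end{itemize}
Integrating over the slab we find $|\Psi|\le C\ell^{-1}\log\ell+C1_{\partial_{4\ell}\Lambda}$. By \eqref{equ:WI} and \eqref{equ:apriori},
$$
\om(\cW)\le CL^2\ell^{-1}\log\ell+CL^2(\ell/L)^{1/4}\le CL^{2-1/9}.
$$

Finally we compare $P(\ell^2)$ with $\cW$. For $s_0\ge1$, $P(s_0)$ is a quadratic form in $\sum_iq_i\delta_{x_i}$ with Fourier multiplier
$$
\int_{s_0}^\infty s\,\hat G(sp)\,ds\asymp|p|^{-2}(1+s_0|p|)^{-2}.
$$
For $|p|\le1/\ell$ we have $\hat\zeta(\ell p)\ge\cos\frac12$, so the multiplier of $P(\ell^2)$ is at most $C\hat W(p)$. For $|p|\ge1/\ell$ it is at most $C\ell^{-2}$ times the multiplier of $P(1)$. So $P(\ell^2)\le C\cW+C\ell^{-2}P$, which completes the proof. \qed

\subsection{Local energy: Lemma \ref{Lem:local}}

Let $b:=L^{1-3\delta}$. For $\rho\in[4r,5r]$ let $a_\rho$ be a fixed smooth function of $(|x^\pa-z|-\rho)/b$ that equals $1$ on $D(z,\rho)$ and vanishes outside $D(z,\rho+b)$. We choose it such that $\sqrt{a_\rho}$ and $\sqrt{1-a_\rho}$ are smooth. By (L1), (L2) and $F(\om_{1-a_\rho})\ge F_L$,
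$$
F(\om_{a_\rho})\le\Delta(\om)+CL^2/b^2-\om(V[K_\rho]),
$$
where
$$
K_\rho(x,y):=\frac{a_\rho(x)(1-a_\rho(y))+a_\rho(y)(1-a_\rho(x))}{|x-y|}.
$$
Let $K$ be the average of $K_\rho$ over $\rho\in[4r,5r]$. The derivatives of order $j\le4$ of the numerator are bounded by $Cb^{-j}$. If $|x-y|\le b$, the numerator and its derivatives vanish unless $\rho$ is within $3b$ of $|x^\pa-z|$. Hence
$$
[K]_s\le Cb/r\quad\text{for }s\le b,\qquad[K]_s\le C(s/b)^4\quad\text{for }s\ge b .
$$
Lemmas \ref{Lem:kernel} and \ref{Lem:screening} give
$$
|\om(V[K])|\le C\frac brL^2+C\Big(\frac Lb\Big)^4L^{2-1/9}=CL^{2-2\delta}+CL^{2+12\delta-1/9}\le Cr^2,
$$
because $14\delta<1/9$. So $F(\om_{a_\rho})\le Cr^2$ for some $\rho$. Since $\om_{a_\rho}$ is a state in $\Lambda\cap D(z,6r)$, \eqref{equ:coercive} gives $\om_{a_\rho}(\cE)\le Cr^2$. \qed

\subsection{Imaginary shift: Lemma \ref{Lem:shift}}

We work in a fixed sector. For complex $t$ with $|t|<2$ let
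\begin{align*}
X_z^\pm(t)&:=\sum_{i:\,\alpha_i=\alpha}e^{\pm\ii k\cdot\Phi_t(x_i)}f_z(\Phi_t(x_i)),\\
\mathfrak a(t,h)&:=\beta H(t)-\sum_{z\in\cG}\big(h_z^+X_z^+(t)+h_z^-X_z^-(t)\big).
\end{align*}
We claim that
\begin{equation}\label{equ:contour}
|\cZ(h)|\le\Tr e^{-\re\mathfrak a(\ii,h)}\qquad\text{for all }h .
\end{equation}
The matrix $M_t$ is close to the identity, $\mathbf b_t$ is bounded, and $|K_t|\le2/|x-y|$. So $\re\mathfrak a(t,h)$ is a closed form on $H_0^1$, and it is bounded below by $\beta T/4$ minus a constant, locally uniformly in $(t,h)$.

Let $\mathfrak a_m$ be the matrix of $\mathfrak a$ on the span of the first $m$ eigenfunctions of $T$. Then $\Tr e^{-\mathfrak a_m}$ is holomorphic in $(t,h)$. In an orthonormal basis in which $\mathfrak a_m$ is triangular, the real parts of its eigenvalues are the diagonal entries of $\re\mathfrak a_m$. By Jensen's inequality and the min-max principle,
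$$
|\Tr e^{-\mathfrak a_m}|\le\Tr e^{-\re\mathfrak a_m}\le\Tr e^{-\re\mathfrak a}.
$$
If $t$ is real and $h^-=\overline{h^+}$, then $\mathfrak a(t,h)$ is self-adjoint and unitarily equivalent to $\mathfrak a(0,h)$. In this case the eigenvalues of $\mathfrak a_m$ decrease to those of $\mathfrak a$, and $\Tr e^{-\mathfrak a_m}\to\cZ(h)$. A holomorphic function is determined by its values at such $(t,h)$. By Montel's theorem, therefore, $\Tr e^{-\mathfrak a_m(t,h)}\to\cZ(h)$ for all $(t,h)$. Taking $t=\ii$ proves \eqref{equ:contour}.

By \eqref{equ:u} and $\gamma\le1$ we have $|v|\le r$, and for $z\in\cG$
$$
|k\cdot v(x)-\gamma\ep_z\log(R/r)|\le C|x^\pa-z|/r .
$$
Hence
$$
\big|e^{\pm\ii k\cdot\Phi_\ii(x)}f_z(\Phi_\ii(x))\big|=e^{\mp k\cdot v(x)}e^{|v(x)|^2/r^2}f_z(x)\le C(r/R)^{\pm\gamma\ep_z}g_z(x).
$$
We set all variables that do not occur in $h^\nu$ equal to zero. At a point with $\ep_z\ne0$ one variable remains, and we let it run over the circle of radius $c(R/r)^\gamma$. The other remaining variables run over the circle of radius $c$. If $c$ is small, the last estimate gives $\re\mathfrak a(\ii,h)\ge\beta H'$ for all these $h$. We apply Cauchy's estimate with \eqref{equ:contour} and sum over the sectors. \qed

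\subsection{Energy estimate: Lemma \ref{Lem:cost}}

For $z\in r\Z^2$ let
$$
\mu_z:=\max_{1\le j\le4}\;\sup_{D(z,4r)}r^{j-1}|\nabla^jv| .
$$
By \eqref{equ:u},
\begin{equation}\label{equ:mu}
\mu_z\le C\kappa/r,\qquad\sum_{z\in r\Z^2}r^2\mu_z^2\le C\kappa^2|\ep|\log(R/r).
\end{equation}

\medskip\noindent{\bf Kinetic energy.}
The coefficients $M_t(x)$ and $\mathbf b_t(x)$ are holomorphic and bounded for $|t|\le c/(|\nabla v(x)|+|\nabla^2v(x)|)$. In the average of $t=\ii$ and $t=-\ii$ the first order terms cancel. So the kinetic part of $\re H(\ii)-H$ is bounded in absolute value by the form
\begin{equation}\label{equ:kin}
C\sum_{z\in r\Z^2}\mu_z^2\sum_i\int1_{D(z,r)}(x_i)\big(|\nabla_i\psi|^2+|\psi|^2\big).
\end{equation}

\medskip\noindent{\bf Coulomb energy.}
The Coulomb part of $\re H(\ii)-H$ is $V[K]$, where
$$
K(x,y):=\frac{\re(1+2\ii\,\mathbf e\cdot\mathbf d-|\mathbf d|^2)^{-1/2}-1}{|x-y|},\qquad
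\mathbf e:=\frac{x-y}{|x-y|},\quad\mathbf d:=\frac{v(x)-v(y)}{|x-y|}.
$$
The numerator is a smooth function of $(\mathbf e,\mathbf d)$ that vanishes to second order at $\mathbf d=0$. For $|x-y|\in[s/4,s]$ and $0\le j\le4$ we have
$$
s^j|\nabla^j\mathbf d|\le C(\kappa/r)(1+s/r)^j .
$$
If $x,y\in D(z,4r)$ and $s\le Cr$, the right hand side can be replaced by $C\mu_z$. By the chain rule,
$$
[K]_s\le C(\kappa/r)^2(1+s/r)^4 .
$$
Let $\vartheta_z$, $z\in r\Z^2$, be a smooth partition of unity on the scale $r$ that depends only on $x^\pa$, with $\vartheta_z$ supported in $D(z,r)$. We write
$$
K=K^{\rm far}+\sum_zK_z,\qquad K_z(x,y):=K(x,y)\,\vartheta_z(x)\,\varphi(|x-y|/r).
$$
Then $K_z$ is supported in $D(z,2r)\times D(z,2r)$, and $[K_z]_s\le C\mu_z^2$ for all $s$. The kernel $K^{\rm far}$ vanishes for $|x-y|\le r/4$. Since $r^{-2}(L/r)^4=L^{6\delta-2}$, Lemma~\ref{Lem:kernel} gives
\begin{equation}\label{equ:coul}
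|V[K]|\le CL^{6\delta-2}P,\qquad|V[K_z]|\le C\mu_z^2P,\qquad
|V[K^{\rm far}]|\le C\kappa^2L^{6\delta-2}P(r/4).
\end{equation}

\medskip\noindent{\bf The perturbed Gibbs state has small excess.}
By \eqref{equ:mu}, \eqref{equ:kin}, \eqref{equ:coul} and $\sum_{z\in\cG}g_z\le Cr^{-2}$,
$$
\pm(H-H')\le CL^{6\delta-2}\,\cE .
$$
By Lemma~\ref{Lem:stability}, the Gibbs state $\om'$ of $H'$ therefore exists and is a state. It minimizes $\om\mapsto F(\om)-\om(H-H')$. Comparison with $\om_L$ gives
$$
\Delta(\om')\le CL^{6\delta-2}\big(\om'(\cE)+\om_L(\cE)\big).
$$
By \eqref{equ:coercive} and $F_L\le0$ we have $c\,\om'(\cE)\le\Delta(\om')+CL^2$. Together these inequalities show that $\Delta(\om')\le CL^{6\delta}\le\ell$. So Lemmas \ref{Lem:screening} and \ref{Lem:local} apply to $\om'$.

\medskip\noindent{\bf Conclusion.}
Fix $z\in r\Z^2$ and take $a$ from Lemma~\ref{Lem:local}. By (L1), the states $\om'$ and $\om'_a$ give the same expectation to $V[K_z]$, and to the kinetic energy and the particle number in $D(z,r)$. So the term with index $z$ in \eqref{equ:kin} and $V[K_z]$ both have expectation at most $C\mu_z^2r^2$ in absolute value. The bound $\om'(N(D(z,r)))\le Cr^2$ also shows that $\om'(\sum_ig_y(x_i))\le C$ for every $y\in\R^2$.

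By Lemma~\ref{Lem:screening},
$$
|\om'(V[K^{\rm far}])|\le C\kappa^2L^{6\delta-1/9}\le C\kappa^2,
$$
and this term is absent if $|\ep|=0$. Summing with \eqref{equ:mu} we obtain
$$
\om'(H-H')\le C\kappa^2|\ep|\log(R/r)+C|J|/\beta .
$$
Finally,
$$
-\beta^{-1}\log\Tr e^{-\beta H'}=F(\om')-\om'(H-H')\ge F_L-\om'(H-H').
$$
This is the assertion, after increasing $C_1$ if necessary. \qed

\end{document}
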